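\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gd}{\mathrm{good}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\AV}{AV}

\begin{document}

\title{Symplectic periods of irreducible representations of real unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible admissible representations of $U(p,q)$ that are distinguished by a real form of the symplectic group. The infinitesimal character is arbitrary and unitarity is not assumed. The answer is an explicit condition on the Young tableaux of the annihilator and on a signed Young diagram. As a consequence, we prove the conjecture of Dijols and Prasad on symplectic periods over the real numbers. The proof rests on an identity that exchanges raising and lowering translation functors under an invariant linear form.
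\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question in harmonic analysis on a symmetric space $G/H$ is which irreducible representations of $G$ are \emph{distinguished}, that is, carry a nonzero $H$-invariant linear form. Such forms can be constructed on induced representations by integration. It is much harder to tell which irreducible subquotients inherit them, especially at singular infinitesimal character.

For the pair $(GL_{2n},Sp_{2n})$ the subject goes back to Heumos--Rallis \cite{HR}. The distinguished unitary representations were found by Offen--Sayag \cite{OS} over $p$-adic fields, and in \cite{GOSS,AOS} over $\R$ and $\C$. Beyond the unitary dual, Mitra--Offen--Sayag \cite{MOS} treated $p$-adic ladder representations; see also \cite{Sh}.

Less is known for unitary groups. Dijols--Prasad \cite{DP} showed that no cuspidal representation of a quasi-split $p$-adic unitary group is distinguished, and they solved the problem for the quasi-split group in four variables. They conjectured that the $L$-packet attached to an Arthur parameter has a distinguished member exactly when its base change is distinguished. Mitra--Offen \cite{MO} obtained further $p$-adic results, and showed that this principle fails for general $L$-packets. Over $\R$, the discrete series of $G/H$ are known from \cite{FJ,OM}, and Gourevitch--Sayag \cite{GS} gave a necessary condition on the nilpotent orbit of the annihilator. In this paper we solve the problem for all irreducible representations of real unitary groups, in every rank.

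\subsection{Main results}

Let $G=U(p,q)$ with $p+q=2n$, and let $H=G\cap Sp(2n,\C)$ be a symmetric subgroup. There are two cases. In each we single out certain pairs $(r,s)$ of nonnegative integers, which we call \emph{admissible}.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$G$ & $H$ & admissible pairs $(r,s)$\\ \hline
$U(n,n)$ & $Sp(2n,\R)$ & $r=s$\\ \hline
$U(p,q)$, $p$ and $q$ even & $Sp(p/2,q/2)$ & $r$ and $s$ even\\ \hline
\end{tabular}
\end{center}

Let $\pi$ be an irreducible Casselman--Wallach representation of $G$. Its infinitesimal character is a multiset of $2n$ complex numbers, which we call its \emph{letters}. Letters in the same class $z\in\C/\Z$ are ordered in the obvious way. We attach two invariants to $\pi$.

First, $\Ann\pi$ is the annihilator of a simple $\mathfrak{gl}_{2n}$-module $L(\lambda)$ of highest weight $\lambda-\rho$. Let $T_z(\pi)$ be the Schensted insertion tableau of the subword of $(\lambda_1,\dots,\lambda_{2n})$ formed by the letters in $z$. Its rows increase weakly and its columns strictly. By Joseph's classification of primitive ideals \cite{Jo}, these tableaux depend only on $\Ann\pi$.

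Second, the Langlands data of $\pi$ consist of a limit of discrete series, whose letters lie in the \emph{good} class $\frac12+\Z$, and of characters of $\C^\times$, each of which contributes two letters with integral sum. Discard the $m$ characters whose letters are not good. What remains defines an irreducible representation $\pi_\gd$ of $U(p-m,q-m)$. Its associated variety is the closure of one nilpotent orbit \cite{BV}, and we let $D(\pi)$ be the signed Young diagram of that orbit. Garfinkle's algorithm \cite{Ga,Tr} computes $T_{1/2+\Z}(\pi)$ and $D(\pi)$ from the Langlands data.

\begin{definition}\label{def:orderly}
A \emph{domino word} is a word of the form
\[
[c_1,\dots,c_k]:=(c_1+1,c_1,\ c_2+1,c_2,\ \dots,\ c_k+1,c_k),
\]
where the \emph{entries} $c_i$ lie in one class modulo $\Z$. Read the entries from left to right and sort them into \emph{chains}, each having a top and a bottom, by the following rule. When $c$ is read, take a chain with bottom $c+2$ whose top is as large as possible, and append $c$ to it as its new bottom. If no chain has bottom $c+2$, start a new chain with top and bottom $c$.

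The word is \emph{orderly} if, whenever an entry $c$ is read, no chain with bottom $c+1$ has a larger top than the chain that receives $c$.

The \emph{column word} of a tableau lists its columns from left to right, each from bottom to top. A tableau is \emph{paved} if its column word is a domino word, and \emph{orderly} if this word is orderly.
\end{definition}

Thus a tableau is paved when it is tiled by vertical dominoes with consecutive letters. Our first theorem is the classification.

\begin{theorem}\label{thm:main}
An irreducible Casselman--Wallach representation $\pi$ of $G$ is $H$-distinguished if and only if
\begin{enumerate}
\item $T_z(\pi)$ is orderly for every $z\in\C/\Z$, and
\item the signature of every column of $D(\pi)$ is admissible.
\end{enumerate}
\end{theorem}

We call $D(\pi)$ \emph{admissible} if (2) holds. At regular infinitesimal character, (1) just says that the tableaux are paved. At singular infinitesimal character it is stronger. For example, the tableau with columns $(0,1,2,3)$ and $(1,2)$ has column word $[2,0,1]$ and is orderly. The tableau with columns $(-1,0,2,3)$ and $(1,2)$ has column word $[2,-1,1]$ and is not.

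Now let $\psi$ be an Arthur parameter of $U(n,n)$, with base change
\[
BC(\psi)=\bigoplus_i\chi_i\boxtimes S_{m_i}.
\]
Here the $\chi_i$ are unitary characters of $\C^\times$ and $S_m$ is the irreducible representation of $SL_2(\C)$ of dimension $m$. Let $\Pi_\psi$ be the Arthur packet on $U(n,n)$, and let $\Pi_{\phi_\psi}\subset\Pi_\psi$ be the associated $L$-packet.

\begin{theorem}\label{thm:arthur}
The packet $\Pi_\psi$ has an $Sp(2n,\R)$-distinguished member if and only if all $m_i$ are even. In that case there is exactly one such member, and it is the unique element of $\Pi_{\phi_\psi}$.
\end{theorem}

By \cite{GOSS,AOS}, the representation of $GL_{2n}(\C)$ attached to $BC(\psi)$ is $Sp(2n,\C)$-distinguished exactly when all $m_i$ are even. So Theorem~\ref{thm:arthur} proves the conjecture of Dijols--Prasad for $\C/\R$, and extends it from the $L$-packet to the whole Arthur packet.

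\subsection{Strategy of proof}

Let $F_a$ and $E_a$ be the translation functors that change a letter $a$ to $a+1$ and a letter $a+1$ to $a$, respectively. The symplectic form identifies the standard representation with its dual. This gives, for every Harish-Chandra module $M$,
\[
\Hom_\h(F_aM,\C)\cong\Hom_\h(E_{a+1}M,\C).
\]
Combined with the theory of $\mathfrak{sl}_2$-categorification \cite{CR}, this identity shows that certain crystal operators preserve distinction. The necessity of (1) follows. For the necessity of (2) we enlarge the group by cohomological induction, chosen so that a non-admissible diagram acquires a column of odd length. Both arguments are in Section~\ref{sec:nec}.

For sufficiency we start from one explicit distinguished representation for each choice of shapes and diagram. A parity argument reaches all the others of regular infinitesimal character (Subsection~\ref{ss:reg}). The singular case is reduced to the regular one (Subsection~\ref{ss:sing}) by a combinatorial statement proved in Appendix~\ref{app:unfold}.

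Translation functors have been applied to invariant forms before. In particular, Kobayashi--Speh \cite{KS} used them to study symmetry breaking for $(U(p,q),U(p-1,q))$.

\subsection{Results on invariant forms taken from the literature}\label{ss:inputs}

Let $\sigma$ be the involution defining $H$. Let $\theta$ be a Cartan involution commuting with $\sigma$, and put $K=G^\theta$. Gothic letters denote complexified Lie algebras. For a Harish-Chandra module $M$ we write $B(M)=\Hom_\h(M,\C)$. Note that $H$ is connected. We use three known results.

\begin{enumerate}
\item[(I)] Every element of $B(M)$ extends continuously to the Casselman--Wallach globalization \cite{BaD,BrD}. We therefore work with Harish-Chandra modules throughout.
\item[(II)] Let $P$ be a $\sigma\theta$-stable real parabolic subgroup with Levi factor $M_P=P\cap\sigma P$. Let $\tau$ be an irreducible unitary $(M_P\cap H)$-distinguished representation of $M_P$. Then $\mathrm{Ind}_P^G(\tau\otimes\nu)$ is distinguished for every unramified character $\nu$ with $\nu\circ\sigma=\nu^{-1}$. The form is a leading coefficient of the meromorphically continued open orbit integral \cite{BrD,CD,MOY}.
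\item[(III)] Let $\mathfrak q$ be the $\theta$-stable parabolic subalgebra defined by an element $x\in\mathrm{Lie}(K)$ with $\sigma x=-x$. Let $L$ be its Levi subgroup, and suppose that $L\cap H$ is connected. Let $Z$ be an $(\mathfrak l,L\cap K)$-module with an $(L\cap H)$-invariant form that is nonzero on an irreducible $(L\cap K)$-submodule $Y$. Let $\tau$ be the $K$-module cohomologically induced from $Y$. If
\[
\dim\Hom_{L\cap K\cap H}(Y,\C)=\dim\Hom_{K\cap H}(\tau,\C),
\]
then the $(\g,K)$-module cohomologically induced from $Z$ is distinguished. This is a theorem of Sun \cite[\S1.3]{Su}.
\end{enumerate}

\section{Tableaux and translation functors}

\subsection{Crystal operators}

In a word, regard each letter $a+1$ as an opening bracket and each letter $a$ as a closing bracket. The operator $f_a$ changes the rightmost unmatched $a$ to $a+1$, and $e_a$ changes the leftmost unmatched $a+1$ to $a$. Let $\varphi_a$ and $\varepsilon_a$ be the numbers of unmatched $a$'s and $(a+1)$'s. These operators act on tableaux through their column words, and they commute with the insertion map $w\mapsto P(w)$.

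Let $V=\C^{2n}$ and $\Omega=\sum e_{ij}\otimes e_{ji}$. For a Harish-Chandra module $M$, let $F_aM\subset M\otimes V$ and $E_aM\subset M\otimes V^*$ be the generalized eigenspaces of $\Omega$ for the eigenvalues
\begin{equation}\label{eq:eigen}
a+\tfrac12-n\qquad\text{and}\qquad -a-\tfrac12-n,
\end{equation}
respectively. The functors $E_a$ and $F_a$ are exact and biadjoint, and $E_aF_b\cong F_bE_a$ for $a\ne b$ \cite{BG}. They form an $\mathfrak{sl}_2$-categorification as in \cite[\S7.4]{CR}.

Let $\pi$ be irreducible, and let $k=\varphi_a(\pi)$ be the largest integer with $F_a^k\pi\neq0$. We use the following facts from \cite[Proposition 5.20]{CR}. If $k>0$, the head and socle of $F_a\pi$ are the same irreducible module $f_a\pi$. For $i\le k$, the head of $F_a^i\pi$ is a sum of copies of $f_a^i\pi$. Finally,
\begin{equation}\label{eq:top}
F_a^k\pi\cong(f_a^k\pi)^{\oplus k!}.
\end{equation}
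The same statements hold for $E_a$, $e_a$ and $\varepsilon_a$, and $e_a$ is inverse to $f_a$ where defined.

\begin{lemma}\label{lem:crystal}
For $a\in z$, the operators $e_a,f_a$ on irreducible modules induce $e_a,f_a$ on $T_z$. They do not change the other tableaux or the diagram $D$.
\end{lemma}

\begin{proof}
For highest weight modules the statement on tableaux is the signature rule \cite[Chapter 4]{BK}. Suppose $\Ann\pi=\Ann L$ with $L$ a simple highest weight module. Then $\Ann F_a^i\pi=\Ann F_a^iL$ for all $i$, so $\pi$ and $L$ have the same value $k$ of $\varphi_a$. Let $k>0$. The prime ideal $\Ann f_a\pi$ contains the annihilator of some constituent $L'$ of $F_aL$. Then $\varphi_a(L')\ge k-1$, so $L'=f_aL$ by \eqref{eq:top}. By symmetry, $\Ann f_a\pi=\Ann f_aL$.

The Kazhdan--Lusztig--Vogan algorithm depends only on the data attached to the integral roots \cite{V3}, \cite[Chapter 16]{ABV}. Hence the coherent continuation representation, with its basis of irreducibles, is a tensor product. There is one factor for the good class, one for $\Z$, and one for each pair $\{z,-z\}$ of other classes. So $(f_a\pi)_\gd$ is $f_a(\pi_\gd)$ if $a$ is good, and is $\pi_\gd$ otherwise. Since each of $\pi_\gd$ and $f_a(\pi_\gd)$ occurs in a translate of the other, they have the same associated variety.
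\end{proof}

\subsection{Separated representations}\label{ss:sep}

Let $D$ be a signed Young diagram. Define $D\oplus(r,s)$ by appending a $+$ to the $r$ longest rows of $D$ that end in $-$, and a $-$ to the $s$ longest rows of $D$ that end in $+$. Empty rows of either kind are available in unlimited supply.

Cohomological induction in the good range preserves irreducibility and concatenates Langlands data \cite[Chapters VIII and XI]{KV}. It sends $Z$ to a module with associated variety $K_\C\cdot(\AV(Z)+\mathfrak u\cap\mathfrak p)$, where $\mathfrak u$ is the nilradical of $\mathfrak q$ and $\mathfrak p=\g^{-\theta}$. In particular, adjoining a character of $U(r,s)$ as the last block replaces $D$ by $D\oplus(r,s)$ \cite[\S5]{Tr}.

A \emph{string} is a set of consecutive letters. Let $I$ be a representation of $U(k,k)$ induced from a character of $GL_k(\C)$, whose letters form two disjoint strings of length $k$ in classes $z,-z$ that are not good. Then $I$ is irreducible \cite{Le}. We call a representation of $G$ \emph{separated} if it is cohomologically induced from
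\[
L=\prod_iU(p_i,q_i)\times\prod_jU(k_j,k_j),
\]
with characters on the first factors and representations $I_j$ of this kind on the others. We require the blocks of letters to have real parts far apart, in the good range. We also require the $(p_i,q_i)$ to be the signatures of the successive columns of a signed diagram $D$. The infinitesimal character is then regular and the diagram is $D$.

The column lengths of $T_z$ are the lengths of the strings in $z$. For the good class this holds because the tableau has the shape of $D$. In any class, $F_a$ kills the representation when $a$ and $a+1$ lie in one string, so the column lengths dominate the string lengths. On the other hand, $\AV(I_j)$ contains the orbits $(r,s)\oplus(s,r)$ for all $r+s=k_j$. For a suitable $(r,s)$, adding these two blocks to a diagram lengthens each of its $k_j$ longest rows by two. So the associated variety contains an orbit whose column lengths are the lengths of all the strings. Since the columns of the tableaux together form the Jordan type of $\Ann\pi$, equality holds in every class.

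\begin{proposition}\label{prop:param}
An irreducible representation of $G$ with regular infinitesimal character is determined by its tableaux and its diagram. It has the same shapes and the same diagram as some separated representation.
\end{proposition}

\begin{proof}
Consider the data $((T_z),D)$ in which the good tableau has the shape of $D$, the tableau $T_\Z$ has even rows, and $T_z,T_{-z}$ have equal shapes. Separated representations realize all such shapes and diagrams. Crystal operators connect all tableaux of a given shape, so by Lemma~\ref{lem:crystal} all such data are realized. For a fixed regular infinitesimal character, the number of such data equals the number of irreducible representations. This is \cite{BV} for good letters and \cite[\S1.3]{Wa} in general.
\end{proof}

\subsection{Integral length}\label{ss:length}

Let $\pi$ have regular infinitesimal character. Its Langlands data define an involution $s$ of the letters, which exchanges the two letters of each character of $\C^\times$. Up to an additive constant, Vogan's integral length \cite[\S8.1]{V2} is
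\[
\ell(\pi)=\tfrac12\#\{(a,b): a-b\in\Z_{>0},\ s(a)-s(b)\in\Z_{<0}\}+\tfrac12\#\{\text{$2$-cycles of }s\}.
\]
It is unchanged by translation within a chamber. We need two standard facts.

\begin{enumerate}
\item[(L1)] Suppose that $a,a+1$ are letters of $\pi$ and $e_a\pi\ne0$. Then every constituent of the wall-crossing $F_ae_a\pi$ other than $\pi$ has length differing from $\ell(\pi)$ by an odd integer \cite{V3}, \cite[Chapter 16]{ABV}.
\item[(L2)] An elementary dual Knuth move on one tableau, with the other data fixed, is realized by passing to such a constituent of a wall-crossing \cite{V1,Ga}. It therefore changes $\ell$ by an odd integer.
\end{enumerate}

\section{Translation and invariant forms}\label{sec:nec}

In this section we prove that the conditions of Theorem~\ref{thm:main} are necessary.

\subsection{Comparison of raising and lowering}

\begin{proposition}\label{prop:exchange}
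For every Harish-Chandra module $M$ and all $a\in\C$, $k\ge0$,
\[
B(F_a^kM)\cong B(E_{a+1}^kM).
\]
\end{proposition}

\begin{proof}
Write $\g=\h\oplus\mathfrak s$ with $\mathfrak s=\g^{-\sigma}$. This sum is orthogonal for the trace form, so $\Omega=\Omega_\h+\Omega_{\mathfrak s}$. The symplectic form gives an isomorphism $V\cong V^*$ that commutes with $\h$ and anticommutes with $\mathfrak s$. It identifies $B(M\otimes V)$ with $B(M\otimes V^*)$, and it turns the operator $\Omega$ on $M\otimes V^*$ into $\Omega'=\Omega_\h-\Omega_{\mathfrak s}$.

The Casimir element of $\h$ acts on $V$ by $\dim\h/\dim V=n+\frac12$. So every $\beta\in B(M\otimes V)$ satisfies
\[
\beta\circ(\Omega+\Omega')=2\,\beta\circ\Omega_\h=-(2n+1)\beta .
\]
Thus the generalized eigenvalue $a+\frac12-n$ of $\Omega$ corresponds to the generalized eigenvalue $-(a+1)-\frac12-n$ of $\Omega'$. By \eqref{eq:eigen}, this is the case $k=1$. In general,
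\[
B(F_a^kM)\cong B(E_{a+1}F_a^{k-1}M)\cong B(F_a^{k-1}E_{a+1}M),
\]
and we conclude by induction.
\end{proof}

Write $f_c^{\max}$ for the largest power of $f_c$ that can be applied, and set
\[
R_a=\cdots f_{a-2}^{\max}f_{a-1}^{\max}f_a^{\max}.
\]

\begin{lemma}\label{lem:wave}
If $\pi$ is irreducible and distinguished, then so is $R_a\pi$. Moreover, the exponents $k_c$ of the $f_c$ in $R_a\pi$ have the form $k_c=j_c+j_{c-1}$, where the $j_c$ are nonnegative integers that vanish for $c\ge a$ and for $c\ll a$.
\end{lemma}

\begin{proof}
Suppose $\tau$ is irreducible and $B(F_c^j\tau)\ne0$. Put $k=\varphi_c(\tau)$, so that $k\ge j$, and let $\tau'=f_c^k\tau$. We claim that
\[
B(F_{c-1}^{k-j}\tau')\neq0 .
\]
Choose a nonzero $\beta\in B(F_c^j\tau)$. Let $M$ be the quotient of $F_c^j\tau$ by the largest submodule contained in $\ker\beta$. Then $M\neq0$, and $\beta$ is nonzero on every nonzero submodule of $M$. Since $f_c^j\tau$ is a quotient of $M$, the module $F_c^{k-j}M$ is a nonzero quotient of $F_c^k\tau$. By \eqref{eq:top} it contains $\tau'$. Adjunction gives a nonzero map $E_c^{k-j}\tau'\to M$, so $B(E_c^{k-j}\tau')\ne0$. Proposition~\ref{prop:exchange} now gives the claim.

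Apply the claim for $c=a,a-1,\dots$, starting with $\tau=\pi$ and $j_a=0$, and putting $j_{c-1}=k_c-j_c$. Once $c$ is smaller than all letters we have $k_c=0$. Hence $j_c=0$ and $B(R_a\pi)\ne0$.
\end{proof}

\subsection{The condition on the tableaux}

\begin{proposition}\label{prop:nec1}
If $\pi$ is irreducible and distinguished, then every $T=T_z(\pi)$ is orderly.
\end{proposition}

\begin{proof}
We first show that $T$ is paved. Let $n_c$ be the multiplicity of the letter $c\in z$. For large $a$, the operator $R_a$ raises every letter of $T$. So Lemma~\ref{lem:wave} gives $n_c=d_c+d_{c-1}$ with $d_c\ge0$ almost all zero. Note that $d_a=n_{a+1}-n_{a+2}+\cdots$ depends only on the letters greater than $a$.

Fix $a$, and let $\mu$ be the shape of the subtableau $T_{\le a}$. Apply $R_{a-1}$ repeatedly until nothing changes. The result is distinguished, has the same $\mu$ and the same $d_a$, and is killed by all $f_c$ with $c<a$. Its multiplicities $n'_a,n'_{a-1},\dots$ are therefore the row lengths $\mu_1,\mu_2,\dots$. Hence the number of columns of $\mu$ of odd length is
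\[
\mu_1-\mu_2+\cdots=n'_a-n'_{a-1}+\cdots=d_a .
\]
Now $T_{\le a}$ is obtained from $T_{\le a-1}$ by adding $d_a+d_{a-1}$ boxes in distinct columns. If $i$ of them are added to odd columns, then
\[
d_a=(d_{a-1}-i)+(d_a+d_{a-1}-i),
\]
so $i=d_{a-1}$. Thus every odd column of $T_{\le a-1}$ is continued by the letter $a$. As this holds for all $a$, the tableau is paved.

Next we describe $R_a$ on an arbitrary word. Read the letters from left to right and sort them into decreasing runs. A letter $c$ is appended to a run ending in $c+1$ whose first letter is as large as possible, and it starts a new run if no run ends in $c+1$. Then $R_a$ raises exactly the letters of the runs whose first letter is at most $a$. Indeed, argue by descending induction on $c\le a$. When $f_c^{\max}$ is applied, the letters $c+1$ still present are those in runs starting above $a$. So a letter $c$ is matched exactly when it is appended to such a run.

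Suppose the column word of $T$ is not orderly. Let the first failure occur at an entry $c$ that joins a chain with top $t$. Up to that point the runs are the chains, written out in letters. The letter $c+1$ of this domino joins a run starting at $t+1$, but its letter $c$ joins a run starting above $t+1$. So $R_{t+1}$ raises the first letter and not the second, and $R_{t+1}T$ is not paved. This is a contradiction, since $R_{t+1}\pi$ is distinguished.
\end{proof}

\subsection{The condition on the signed diagram}

\begin{lemma}\label{lem:induce}
Let $L=\prod_{i=1}^tU(r_i,s_i)$ be the Levi subgroup of a $\theta$-stable parabolic subalgebra, with all $(r_i,s_i)$ admissible. Let $Z$ be a product of irreducible representations, each distinguished by the symplectic subgroup of the same kind as $H$. Put $\xi=\prod_{i<t}(\det_1\cdots\det_i)$. For $N\gg0$, the module cohomologically induced from $Z\otimes\xi^N$ is irreducible and distinguished.
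\end{lemma}

\begin{proof}
By admissibility, we may take $L$ to be the stabilizer of a $\theta$-stable decomposition $V=\bigoplus V_i$ that is orthogonal for both the Hermitian and the symplectic form. Then $\sigma$ acts by $-1$ on the center of $\mathfrak l$, and $L\cap H$ is the product of the symplectic groups of the $V_i$. For $N\gg0$ we are in the good range. It remains to check the equality of dimensions in (III).

Use the Borel--Weil theorem on the variety of $\theta$-stable flags of the given type. The right side of that equality is the dimension of the space of $(K\cap H)_\C$-invariant sections of a vector bundle. The left side is the dimension of the space of invariant sections over the open orbit. This orbit consists of the flags on all of whose members the symplectic form is nondegenerate. So it is the nonvanishing locus of a product of Pfaffians, which is an invariant section of the line bundle attached to $\xi$. After multiplication by a high power of this section, all invariant sections over the open orbit extend.
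\end{proof}

\begin{proposition}\label{prop:nec2}
If $\pi$ is irreducible and distinguished, then $D(\pi)$ is admissible.
\end{proposition}

\begin{proof}
Let $(r,s)$ be admissible. Lemma~\ref{lem:induce}, applied to $U(p,q)\times U(r,s)$ and $\pi\boxtimes1$, gives a distinguished representation of $U(p+r,q+s)$ with diagram $D(\pi)\oplus(r,s)$. By Proposition~\ref{prop:nec1}, all columns of this diagram have even length. Now apply Lemma~\ref{lem:B1}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:arthur}}

We begin with the way crystal operators move a domino. Let $w$ be a domino word and mark one of its entries $c$. Consider two bracketings of the entries.
\begin{itemize}
\item In the first, the entries $c+2$ open and the entries $c$ close.
\item In the second, the entries $c+1$ open, while the entries $c-1$ and the marked entry close.
\end{itemize}
Suppose the marked entry is the rightmost unmatched closing bracket in both. Then $w'=f_cf_{c+1}w$ is obtained by raising that entry to $c+1$, and we call $w\to w'$ a \emph{step}. The step is \emph{free} if the marked entry is the only unmatched closing bracket in the second bracketing, that is, if $\varphi_c(f_{c+1}w)=1$.

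\begin{lemma}\label{lem:step}
Let $w\to w'$ be a step, and let $\pi$ be distinguished with $T_z(\pi)=P(w)$. Put $\pi'=f_cf_{c+1}\pi$. Then some constituent of $F_ce_c\pi'$ is distinguished. If the step is free, then $\pi'$ is distinguished.
\end{lemma}

\begin{proof}
Let $\tau=f_{c+1}\pi=e_c\pi'$. Since $\pi$ is a quotient of $E_{c+1}\tau$, Proposition~\ref{prop:exchange} gives $B(F_c\tau)\ne0$. If the step is free, then $F_c\tau=\pi'$ by \eqref{eq:top}.
\end{proof}

Reversing words and negating letters interchanges raising and lowering, and Proposition~\ref{prop:exchange} is symmetric under this interchange. So Lemma~\ref{lem:step} has a mirror image for lowering an entry, with the same proof.

\subsection{Regular case}\label{ss:reg}

Let $\mathcal S$ be the set of irreducible representations of $G$ with regular infinitesimal character, paved tableaux and admissible diagram. Call a domino word \emph{regular} if any two of its entries differ by at least $2$. The insertion tableau of a regular domino word is paved: it is obtained by inserting the entries and then replacing each box by a domino.

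\begin{lemma}\label{lem:base}
Let $\pi\in\mathcal S$.
\begin{enumerate}
\item There is a distinguished $\pi_0\in\mathcal S$ with the same shapes and diagram as $\pi$.
\item If $\pi$ has $2m$ letters that are not good, then $\ell(\pi)\in p-m+2\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\pi_0$ separated, as in Proposition~\ref{prop:param}. The pairs $(p_i,q_i)$ are admissible. The $k_j$ are even, so the pairs $(k_j,k_j)$ are admissible too. The group $U(k_j,k_j)$ has a $\sigma\theta$-stable Siegel parabolic subgroup whose Levi factor $GL_{k_j}(\C)$ meets the symplectic subgroup in $Sp(k_j,\C)$. So $I_j$ is distinguished by (II). By Lemma~\ref{lem:induce}, we can choose $\pi_0$ to be distinguished. Its tableaux are then paved by Proposition~\ref{prop:nec1}.

(2) The length of $\pi_0$ is a sum over its blocks. A character of $U(p_i,q_i)$ contributes $p_iq_i$, which is congruent to $p_i$ modulo $2$. The block $I_j$ contributes $k_j^2$ if its letters are integers and $k_j^2/2$ otherwise, and both numbers are even. So $\ell(\pi_0)\equiv\sum p_i=p-m$.

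Translate $\pi_0$ to the infinitesimal character of $\pi$. Two paved tableaux with the same shape and the same distinct letters differ by a permutation of dominoes, which is an even permutation of letters. Dual Knuth moves connect all standard tableaux of a given shape, and each move is a transposition. So $\pi$ is reached by an even number of moves, and (L2) applies.
\end{proof}

\begin{proposition}\label{prop:regular}
Every $\pi\in\mathcal S$ is distinguished.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:base}(1) and Proposition~\ref{prop:param}, it suffices to show that two operations on a regular domino word preserve distinction. The first changes the entries while keeping their relative order. The second is a dual Knuth move on the sequence of entries.

Raising one entry by $1$, from a regular word to a regular word, is a free step. Together with its mirror image, this handles the first operation.

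For the second, we may now assume that the three entries involved are $c,c+2,c+4$ and that all other entries are far from them. We display only these three and omit $c$. One checks from the two bracketings that
\begin{gather*}
[0,4,2]\to[1,4,2]\to[2,4,2]\to[3,4,2]\to[4,4,2]\to[4,5,2]\to[4,6,2],\\
[4,0,2]\to[4,1,2]\to[4,2,2]\to[4,2,3]\to[4,2,4]\to[4,2,5]\to[4,2,6]
\end{gather*}
are sequences of steps, and that all but the last step in each line are free. Start from a distinguished representation, and let $\pi'\in\mathcal S$ be the representation at the end of the line. By Lemma~\ref{lem:step}, some constituent $\pi''$ of the wall-crossing $F_{c+5}e_{c+5}\pi'$ is distinguished. By Propositions~\ref{prop:nec1} and~\ref{prop:nec2}, $\pi''\in\mathcal S$. So $\ell(\pi'')-\ell(\pi')$ is even by Lemma~\ref{lem:base}(2), and (L1) forces $\pi''=\pi'$.

The two lines realize the dual Knuth moves $132\to231$ and $312\to213$. Their mirror images realize $213\to312$ and $231\to132$.
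\end{proof}

\subsection{Singular case}\label{ss:sing}

\begin{proposition}\label{prop:suff}
Suppose that $D(\pi)$ is admissible and that each $T_z(\pi)$ is the insertion tableau of some orderly word $w_z$. Then $\pi$ is distinguished.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:unfold}, each $w_z$ is obtained from a regular domino word $\tilde w_z$ by free steps. Apply the inverse crystal operators to $\pi$. By Lemma~\ref{lem:crystal} we get a representation $\tilde\pi$ with tableaux $P(\tilde w_z)$ and diagram $D(\pi)$. It lies in $\mathcal S$, so it is distinguished by Proposition~\ref{prop:regular}. Lemma~\ref{lem:step} carries distinction along the free steps from $\tilde\pi$ to $\pi$.
\end{proof}

A tableau is the insertion tableau of its column word. So Propositions~\ref{prop:nec1}, \ref{prop:nec2} and~\ref{prop:suff} prove Theorem~\ref{thm:main}.

\subsection{Arthur packets}

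We recall the description of $\Pi_\psi$ given by M{\oe}glin--Renard \cite{MR}, in the form of \cite[\S\S1.1, 3.2]{DHXZ}. Each summand $\chi_i\boxtimes S_{m_i}$ contributes a string of $m_i$ letters. Every $\pi\in\Pi_\psi$ is irreducibly induced from $\pi_\gd$ and from the unitary characters $\chi_j\circ\det$ of $GL_{m_j}(\C)$, one for each conjugate dual pair of summands that are not good.

Number the good strings by increasing smallest letter. The possible $\pi_\gd$ are the nonzero modules obtained as follows. Choose $(p_i,q_i)$ with $p_i+q_i=m_i$ and with the correct total signature. Shift the strings upwards until they are far apart, and let $\pi_\gg$ be cohomologically induced from the corresponding character of $\prod U(p_i,q_i)$. Then move the strings back, beginning with the first. Each unit shift of a string is made by applying functors $E_c$ to its letters, from the smallest to the largest.

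\begin{proof}[Proof of Theorem~\ref{thm:arthur}]
Let $w_\gg$ be the word that lists the shifted strings in order, each written decreasingly. Let $w$ be the analogous word for the unshifted strings. The module $L(w_\gg)$ is a simple generalized Verma module, and $\Ann\pi_\gg\supset\Ann L(w_\gg)$. Whenever a functor $E_c$ is applied in the process above, the current word has $\varepsilon_c=1$. Indeed, a string that is already in place and contains $c+1$ also contains $c$. The inclusion of annihilators persists, so each $E_c$ acts on the current module as $e_c$ or as zero. Hence
\[
D(\pi)=(p_1,q_1)\oplus(p_2,q_2)\oplus\cdots .
\]
By Lemma~\ref{lem:B2}, this diagram is admissible for $Sp(2n,\R)$ if and only if $p_i=q_i$ for all $i$. So $\Pi_\psi$ has at most one distinguished member, and it has none unless the good strings have even length.

Consider a class $z$ that is not good. Since $\pi$ is induced from characters, the column lengths of $T_z(\pi)$ dominate the lengths of the strings in $z$. They are equal to these lengths, because the nilpotent orbit of $\Ann\pi$ is the induced orbit. So if $\pi$ is distinguished, these strings have even length as well.

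Conversely, suppose that all $m_i$ are even, and take $p_i=q_i=m_i/2$. The columns of $D(\pi_\gg)$ have lengths $m_i$. So the primitive ideals $\Ann\pi_\gg\supset\Ann L(w_\gg)$ have the same associated variety, and they are equal. Therefore $\pi_\gd$ is nonzero and has tableau $P(w)$. The word $w$ is a domino word. It is orderly, because when an entry $c$ is read, the chains of all earlier strings have bottom at most $c$. Thus $\pi_\gd$ is distinguished by Proposition~\ref{prop:suff}. The characters $\chi_j\circ\det$ are trivial on $Sp(m_j,\C)$, so $\pi$ is distinguished by (II).

Finally, when all $m_i$ are even, the $L$-parameter $\phi_\psi$ has no tempered summand. So $\Pi_{\phi_\psi}$ has a single element. This element is fixed by conjugation by a similitude that exchanges the two factors of $K$, and such a conjugation exchanges the signs in $D$. Its diagram is therefore admissible, so it is the member with $p_i=q_i$.
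\end{proof}

\appendix

\section{Unfolding of orderly words}\label{app:unfold}

\begin{proposition}\label{prop:unfold}
Every orderly word is obtained from a regular domino word by free steps.
\end{proposition}

We may assume that the entries are integers. The proposition will follow by iterating the next lemma.

\begin{lemma}\label{lem:unfold}
Let $w$ be a nonempty orderly word and let $a$ be the smallest top of its chains. Let $S$ be a chain with top $a$, and let $b$ be its final bottom. Then there are positions $x_a<x_{a-2}<\dots<x_b$, carrying the entries $a,a-2,\dots,b$, with the following properties.
\begin{enumerate}
\item The word $u$ obtained by deleting these entries is orderly, and all its chains have top at least $a$.
\item The word $w'$ obtained by lowering each of these entries by $1$ is orderly. Its chains are those of $u$, together with one chain formed by the lowered entries.
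\item The word $w$ is obtained from $w'$ by free steps.
\end{enumerate}
\end{lemma}

\begin{proof}
We view positions as times. Let $C_c$ be the multiset of tops of the chains of $w$ with bottom $c$ at a given time. Reading an entry $c$ moves a largest element of $C_{c+2}$ to $C_c$. For $c<a$ such an element always exists, by the choice of $a$. We adjoin infinitely many copies of $a$ to $C_{a+2}$, so that the rule also covers $c=a$.

Let $x_b$ be the last time at which $C_b$ changes from empty to nonempty. For $c=b+2,\dots,a$, let $x_c$ be the last time before $x_{c-2}$ at which $C_c$ changes from empty to nonempty. Put $x_{b-2}=\infty$. Then $C_c$ is nonempty during the interval $[x_c,x_{c-2})$, and we call $c$ the \emph{front} during that interval. When the front is $c_0$, put
\[
t_c=\min(C_{c_0}\cup C_{c_0+2}\cup\dots\cup C_c)\qquad(c=c_0,c_0+2,\dots,a).
\]

\smallskip
\emph{Claim 1. At no time $\ge x_a$ is there a chain with bottom $c+1$ and top less than $t_c$, for $c\in\{c_0,c_0+2,\dots,a\}$.}

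Suppose $Y$ is such a chain. Consider the chains with the parity of $a$ whose bottom is at least the front and less than the bottom of $Y$. This set is nonempty, and all its members have larger top than $Y$. We show that this persists.
\begin{itemize}
\item A chain can join the set only by receiving the entry just below the bottom of $Y$, since no chain is created below $a$ and the bottom of $Y$ is at most $a+1$. By orderliness, it then has larger top than $Y$.
\item When the front drops, the only chain at the new front comes from the old front.
\item By orderliness, the bottom of $Y$ cannot drop below the front, as it would pass a chain with larger top.
\end{itemize}
At the end the front is $b$, so the set contains $S$. Then $Y$ has top less than $a$, a contradiction.

In particular, no chain has bottom $c+1$ at time $x_c$. Indeed, by orderliness its top would be less than that of the chain receiving $c$, which is $t_c$.

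\smallskip
\emph{Claim 2. Let $C'_c$ be the corresponding multisets for $u$. Before time $x_a$ they equal the $C_c$. From then on,
\[
C'_{c_0}=C_{c_0}\smallsetminus\{t_{c_0}\},\qquad
C'_c=(C_c\cup\{t_{c-2}\})\smallsetminus\{t_c\},\qquad
C'_{a+2}=C_{a+2}\cup\{t_a\},
\]
where $c=c_0+2,c_0+4,\dots,a$, and all other multisets are unchanged.}

We argue by induction on time. Only three kinds of entries need attention.
\begin{itemize}
\item An entry $c\in\{c_0,c_0+2,\dots,a\}$. In $w$ it moves $M=\max C_{c+2}$. This replaces $t_c$ by $\min(M,t_c)$ and does not change the other $t$'s. In $u$ it moves $\max C'_{c+2}=\max(M,t_c)$. So the formulas are preserved.
\item An entry $c_0-2$ that is not deleted. Since $C_{c_0}$ stays nonempty, it had at least two elements. So the same top is moved in $w$ and in $u$, and the $t$'s do not change.
\item The deleted entry at $x_c$. It moves some $M$ from $C_{c+2}$ to the empty multiset $C_c$. The front becomes $c$ and $t_c=M$. So the formulas return $M$ to level $c+2$, and no $C'$ changes.
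\end{itemize}

\smallskip
We now prove (1). By Claim 2, an entry with the parity of $a$ joins a chain of $u$ whose top is at least as large as in $w$. The chains of the other parity are the same in $u$ and $w$. So all tops in $u$ are at least $a$, and the entries with the parity of $a$ satisfy the condition of Definition~\ref{def:orderly}. For an entry $c+1$ of the other parity, the only possible new element of $C'_{c+2}$ is $t_c$. By Claim 1, it is smaller than the top of the chain receiving $c+1$. So $u$ is orderly.

The two claims also show:
\begin{equation}\label{eq:clear}
\text{at time $x_c$, no chain of $u$ has bottom $c$ or $c+1$.}
\end{equation}
Every entry of $u$ less than $a$ extends a chain of $u$, whose top exceeds $a-1$. So in $w'$ no entry of $u$ joins a chain with top $a-1$, and such a chain causes no failure at an entry of $u$. By \eqref{eq:clear}, the lowered entry $c-1$ at $x_c$ cannot join a chain of $u$, and no failure occurs there. This proves (2).

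For (3), raise the lowered entries in the order $x_a,x_{a-2},\dots,x_b$. Consider the entry $c-1$ at $x_c$. In its two bracketings, all entries $c-1$ and $c-2$ of $u$ are matched, because they are less than $a$. By \eqref{eq:clear}, the marked entry is unmatched in both. So raising it is a free step.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unfold}]
We use induction on the length. In $w'$ the lowered chain is the only one with smallest top, so Lemma~\ref{lem:unfold} can be applied to it repeatedly. The multiset of the remaining entries never changes. Once the lowered chain lies below all of them, the word $u$ no longer changes either. By induction, this $u$ is obtained from a regular word by finitely many free steps. Lower the chain until it is far below all entries occurring in these steps. They are then free steps for the whole word, and the word from which they start is regular.
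\end{proof}

\section{Signed Young diagrams}

Suppose the $l$-th column of $D$ has signature $(p_l,q_l)$. Then the numbers of rows of length $l$ ending in $+$ and in $-$ are $p_l-q_{l+1}$ and $q_l-p_{l+1}$. So $D$ is admissible if and only if, for every $l$, these two numbers form an admissible pair. Likewise, all columns have even length if and only if every row length occurs an even number of times.

\begin{lemma}\label{lem:B1}
Suppose that all columns of $D\oplus(r,s)$ have even length for every admissible pair $(r,s)$, including $(0,0)$. Then $D$ is admissible.
\end{lemma}

\begin{proof}
Suppose not. Let $l$ be the largest length for which the numbers $x,y$ of rows of length $l$ ending in $+,-$ do not form an admissible pair. Let $(x',y')$ be the admissible pair that counts the longer rows.

If $H=Sp(2n,\R)$, then $x'=y'$, and we may assume $x<y$. Take $r=s=x'+x+1$. Then $D\oplus(r,s)$ has exactly $2x+1$ rows of length $l+1$.

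If $H=Sp(p/2,q/2)$, then $x$ and $y$ are both odd, since $x+y$ is even. Take $r=y'$ and $s=x'+x+1$. Then $D\oplus(r,s)$ has exactly $x$ rows of length $l+1$.

In both cases this number is odd, a contradiction.
\end{proof}

\begin{lemma}\label{lem:B2}
Let $H=Sp(2n,\R)$. Then $D\oplus(r,s)$ is admissible if and only if $D$ is admissible and $r=s$. In that case its shape is that of $D$ with a column of length $2r$ inserted.
\end{lemma}

\begin{proof}
The ``if'' part and the last sentence are immediate. Conversely, let $\alpha_l$ and $\beta_l$ count the rows of $D$ of length at least $l$ that end in $+$ and in $-$, with $\alpha_0=\beta_0=\infty$. Put
\[
x_l=\min(s,\alpha_l)-\min(r,\beta_l),\qquad
y_l=\max(\alpha_l-s,0)-\max(\beta_l-r,0).
\]
The diagram $D\oplus(r,s)$ is admissible exactly when $y_l=x_{l-1}$ for all $l\ge1$.

Assume this, and suppose that $l\ge1$ is the largest index with $y_l\ne0$. By symmetry we may take $y_l>0$. Then $\alpha_l>s$, so $x_{l-1}\le x_l=y_{l+1}=0$. This contradicts $x_{l-1}=y_l$. Hence all $x_l$ and $y_l$ vanish. This gives $s-r=x_0=0$, and $\alpha_l-\beta_l=x_l+y_l=0$ for $l\ge1$.
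\end{proof}

\end{document}
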